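\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sph}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}

\title[A canonical model for the spheres of Thurston's metric]{A canonical model for the spheres of Teichm\"uller space with Thurston's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshika and Papadopoulos computed the dimensions of the faces of the unit tangent spheres of Thurston's metric for a closed surface, and showed that any two of these spheres are combinatorially isomorphic. We identify the common combinatorial type as the order complex of the space of chain-recurrent laminations. For any orientable surface of finite type, we construct a face-preserving trivialisation of the unit tangent bundle with this complex as fibre, equivariant under the extended mapping class group. We prove that the same model describes the forward and backward metric spheres of every radius. As applications, we obtain a geodesic flow on the unit tangent bundle and a splitting of the group of combinatorial automorphisms. The model extends to non-orientable surfaces, to orbifolds and to the arc metric.
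\end{abstract}

\maketitle

\section{Introduction}

Thurston's metric on Teichm\"uller space $\T$ measures the least Lipschitz constant of a homeomorphism between two marked hyperbolic surfaces \cite{Th}. It is an asymmetric Finsler metric, and its unit tangent spheres $\Sph_x$ resemble the boundaries of convex polytopes with infinitely many faces. Spheres at different points are in general not linearly isomorphic \cite{DLRT,HOP,Pan}, so one is led to ask what they have in common.

For closed surfaces, Bar-Natan, Ohshika and Papadopoulos \cite{BOP} proved that the faces $F_\lambda(x)$ of $\Sph_x$ are indexed by the chain-recurrent geodesic laminations $\lambda$. Ohshika and Papadopoulos then computed the dimension of $F_\lambda(x)$ \cite[Theorem 4.1]{OP}, and showed that for any $x,y$ there is a homeomorphism $\Sph_x\to\Sph_y$ taking each $F_\lambda(x)$ to $F_\lambda(y)$ \cite[Theorem 5.1]{OP}. Their homeomorphism is built from arbitrary choices, separately for each pair of points. Here we give a single model which serves for all base points at once, for surfaces with cusps as well as closed ones, and for spheres of every radius.

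The model is the order complex $\Delta$ of the space of chain-recurrent laminations. Its points are the formal convex combinations $\sum t_i\lambda_i$ with $\lambda_0\subsetneq\dots\subsetneq\lambda_k$, and its topology comes from Hausdorff convergence. No hyperbolic metric is needed to specify it. Our first main result, Theorem \ref{model}, is a homeomorphism
\[
\T\times\Delta\longrightarrow T^1\T
\]
which respects the faces and commutes with the extended mapping class group. It yields combinatorial isomorphisms $f_{x,y}\colon\Sph_x\to\Sph_y$ which are continuous in $(x,y)$, are equivariant, and satisfy $f_{y,z}\circ f_{x,y}=f_{x,z}$. They are affine on the simplices of the barycentric subdivision. This cannot be improved to maps affine on the faces, except possibly for four small surfaces (Proposition \ref{notaffine}).

Our second main result, Theorem \ref{exp}, removes the restriction to infinitesimal spheres. We construct equivariant homeomorphisms $\Exp_x\colon T_x\T\to\T$, tangent to the identity at $0$, such that $d(x,\Exp_xv)=\|v\|$ and such that the maximally stretched lamination from $x$ to $\Exp_xv$ is the label of the face of $v$. Thus every metric sphere, decomposed according to maximally stretched laminations, is a copy of $\Delta$, and its faces are closed balls of explicit dimension. The same holds for the reversed metric. The closest earlier results are due to Pan and Wolf, for closed surfaces. They foliated $\T$ by geodesic rays from any given point \cite{PW1}. They also parametrised the set of points with a given maximally stretched lamination from $x$ by a space independent of $x$, and proved that its closure varies continuously \cite[Theorem 1.3]{PW2}. Theorem \ref{exp} shows that these sets fit together exactly as the faces of the tangent sphere do.

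We give three applications. There is a continuous equivariant geodesic flow on $T^1\T$ (Corollary \ref{flow}); the two flows of \cite{PW1} are instead defined on the product of $\T$ with projective lamination space. The action of the mapping class group on the set of faces, studied in \cite[Theorem 6.2]{OP}, lifts to an action on the sphere, and the group of homeomorphisms preserving every face is contractible (Theorem \ref{aut}). Finally, equivariance carries the main results over to all hyperbolic $2$-orbifolds of finite area with non-trivial Teichm\"uller space (Corollary \ref{orb}). One natural question remains open: we do not know whether $\Exp_x$ can be chosen so that its rays are the geodesics of the flow.

The proofs rest on two formulas for lengths, obtained in \S3 by summing over gaps in the manner of Bonahon \cite{B2}. In \S4 we deduce the classification, dimensions and continuity of the faces. For closed surfaces these are in \cite{BOP,OP}; we give independent proofs, since we need cusps and a uniform Lipschitz estimate. Order complexes of topological posets go back to Vassiliev and \v Zivaljevi\'c, see \cite{Z}. The idea of coning off faces from continuously varying centres appears in \cite{OP}, and the construction of $\Exp_x$ adapts Thurston's concatenation of stretch paths.

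\section{Preliminaries}

\subsection{Thurston's metric}
Let $S$ be a connected oriented surface of genus $g$ with $n\ge0$ punctures, with $m=6g-6+2n>0$. Let $\T$ be its Teichm\"uller space of complete hyperbolic metrics of finite area, and $\Gamma^*$ its extended mapping class group. A \emph{multicurve} is a non-empty union of disjoint simple closed geodesics, possibly with positive integer weights. Measured laminations are non-zero and have compact support. Thurston's distance and norm are
\[
d(x,y)=\max_\nu\log\frac{\ell_\nu(y)}{\ell_\nu(x)},\qquad \|v\|=\max_\nu\, d\log\ell_\nu(v),
\]
where $\nu$ ranges over measured laminations. Both $\ell_\nu$ and $d\ell_\nu$ are continuous in $\nu$. Closed forward and backward balls are compact \cite{PT}. We write $\B_x$ for the unit ball of $T_x\T$ and $\Sph_x$ for its boundary. A \emph{face} is a non-empty proper face of the convex body $\B_x$. A \emph{geodesic} is a piecewise $C^1$ path $c\colon[0,r]\to\T$ of unit speed with $d(c(0),c(r))=r$.

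A geodesic lamination is \emph{complete} if its complementary regions are ideal triangles. Complete laminations form a compact space $\CL$ for Hausdorff convergence on compact sets. A lamination is \emph{chain-recurrent} if it is a Hausdorff limit of multicurves. Chain-recurrent laminations are compact, and form a compact space $\CR$. We use the following results of Thurston \cite[\S4, Theorems 5.1, 8.2, 8.4, 8.5]{Th}.

\begin{enumerate}[(T1)]
\item Every non-zero covector at $x$ is of the form $d\ell_\nu$.
\item Given $\mu\in\CL$ and $x\in\T$, there is an analytic \emph{stretch path} $(x_t)_{t\in\mathbb R}$ with $x_0=x$, and there are homeomorphisms $f_t\colon x\to x_t$ preserving $\mu$ and its horocyclic foliation. They multiply arc length on $\mu$ by $e^t$, fix the midpoints of the sides of the triangles, and are $e^t$-Lipschitz for $t\ge0$. The initial velocity $\vv_\mu(x)\in\B_x$ is the \emph{stretch vector}.
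\item For $x\ne y$ and $K=e^{d(x,y)}$, there is a largest $\Lambda(x,y)\in\CR$ along which arc length is multiplied by $K$ under some $K$-Lipschitz map, in the correct homotopy class, defined near it. If $(x_j,y_j)\to(x,y)$, every limit of $\Lambda(x_j,y_j)$ is contained in $\Lambda(x,y)$. Some geodesic from $x$ to $y$ is a finite concatenation of stretch paths along complete laminations containing $\Lambda(x,y)$.
\end{enumerate}

\subsection{Chain-recurrent laminations}
We recall some standard facts; see \cite{CEG,PH} and \cite[\S\S4, 8]{Th}. A lamination consists of finitely many compact minimal sets and finitely many isolated leaves. Strictly increasing chains of laminations have bounded length. A lamination containing a compact sublamination has a largest chain-recurrent sublamination. A closed leaf of a chain-recurrent lamination is either isolated or approached from both sides.

A \emph{spike} is the part of a complementary region between two asymptotic sides. Its \emph{width} at a point is the length of the horocyclic arc through that point joining the two sides. We use a tilde for lifts to the universal cover.

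Fix a reference metric $o\in\T$, and let $\lambda\in\CR$. For small $\eps$, the open $\eps$-neighbourhood $N_\eps$ of $\lambda$ has a Lipschitz foliation by \emph{ties}. The ties are orthogonal to $\lambda$, cross the thin parts of spikes along horocycles, and their holonomy preserves arc length on $\lambda$. Collapsing them gives a recurrent train track $\tau_\eps$ which is \emph{adapted} to $\lambda$: it has the same complementary regions, with one cusp for each spike. The ties have length $O(\eps)$. The track has boundedly many branches and total length $O(\log(1/\eps))$. Every multicurve in $N_\eps$ is carried by $\tau_\eps$. A multicurve carried by $\tau_\eps$ with positive weights is at Hausdorff distance $O(\eps)$ from $\lambda$. Every measured lamination supported in $N_\eps$ is a limit of multiples of multicurves in $N_\eps$.

A complete geodesic in $N_\eps$ is almost parallel to the nearby leaves. If it is oriented, we orient these leaves in the same direction. We write $l_-$, $l_+$ for the endpoints of an oriented geodesic $l$. Passing from a side $l$ of a complementary region to an adjacent side $l'$ is a \emph{backward step} if $l'_-=l_-$, and a \emph{forward step} if $l'_+=l_+$.

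\begin{lemma}\label{steps}
Let $\eps$ be small, and let $\gamma$ be a complete geodesic in $N_\eps$ which is not a leaf of $\lambda$. Then $\gamma$ crosses $\lambda$. If $\gamma$ is closed and $\tilde\gamma$ enters a complementary region of $\tilde\lambda$ through a side $l$, then it leaves through a side obtained from $l$ by at most one backward step followed by at most one forward step. At each step, $\tilde\gamma$ meets the corresponding spike where its width is $O(\eps)$.
\end{lemma}

\begin{proof}
The part of a complementary region within $\eps$ of its boundary is a union of strips along the sides. Two strips overlap only in the thin part of a common spike, so $\tilde\gamma$ can change strips only there. If it is moving towards the vertex, it stays in the spike until it leaves the region. If it is moving away from the vertex, it either leaves the region or follows one of the two sides into the next spike, whose vertex is then ahead.

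Hence a complete geodesic remaining in the region would have both endpoints in common with one side, which is impossible. A closed geodesic which is not a leaf is not asymptotic to any leaf, so it leaves each region that it enters, in the way described.
\end{proof}

\subsection{Transverse cocycles}
Let $\HH(\lambda)$ be Bonahon's space of transverse cocycles, or transverse H\"older distributions, for $\lambda$ \cite{B1,B2}. It is naturally isomorphic to the space of real weight systems on any adapted train track, compatibly with carrying maps between such tracks. Its dimension is
\[
C(\lambda)=\tfrac12\,\mathrm{sp}(\lambda)+\mathrm{or}(\lambda),
\]
where $\mathrm{sp}(\lambda)$ is the number of spikes and $\mathrm{or}(\lambda)$ the number of orientable connected components \cite{B1}. This is the complexity used in \cite{OP}. The positive weight systems form a non-empty open set which embeds in measured lamination space, so $C(\lambda)\le m$.

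The \emph{length} $\ell_\alpha(x)$ of $\alpha\in\HH(\lambda)$ is the integral against $\alpha$ of arc length along the leaves. Using a tied neighbourhood in the metric $x$, it is the sum over the branches of weight times length. It is linear in $\alpha$ and extends the length of transverse measures. If $\lambda\subset\lambda'$, then $\HH(\lambda)\subset\HH(\lambda')$, with the same length functions. By (T2), stretching along any $\mu\supset\lambda$ multiplies every $\ell_\alpha$ by $e^t$.

A multicurve $\gamma$ close to $\lambda$ gives weights on a fixed adapted track, hence a cocycle $\alpha_\gamma\in\HH(\lambda)$. For each small $\eps$, the cocycles $\alpha_\gamma$ with $\gamma\subset N_\eps$ span $\HH(\lambda)$, because the tracks are recurrent.

\subsection{Spikes and cross-ratios}

\begin{lemma}\label{count}
Fix a metric and a compact set $Z\subset S$. There is a constant $C$ such that, for any lamination, any unit ball in $\tilde S$ centred above $Z$ and any $j\ge0$, at most $C$ spikes meet the ball at a point where their width lies in $[e^{-j-1},e^{-j}]$.
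\end{lemma}

\begin{proof}
There are at most $6|\chi(S)|$ orbits of spikes, the relevant portion of a spike has diameter at most $2$, and the deck group is discrete.
\end{proof}

We shall also use the standard fact that an arc transverse to a lamination meets it in a set of measure zero.

We regard quasi-Fuchsian space as a complexification of $\T$, as in \cite[\S6.1]{DLRT}. The cross-ratio $R$ of four distinct points of $\partial\tilde S$ extends to a holomorphic function on this space, omitting $0$, $1$ and $\infty$.

\begin{lemma}\label{cross}
For $x\in\T$ and $\eta>0$, there is a complex neighbourhood $U$ of $x$ such that every cross-ratio $R$ satisfies
\[
\bigl|\log(R(z)/R(x))\bigr|\le\eta\,\bigl(1+\bigl|\log|R(x)|\bigr|\bigr)\qquad(z\in U).
\]
\end{lemma}

\begin{proof}
The hyperbolic density of $\mathbb C\setminus\{0,1\}$ at $w$ is at least a constant times $|w|^{-1}(1+|\log|w||)^{-1}$. The Schwarz lemma therefore gives $|d\log R|\le C(1+|\log|R||)$ near $x$, with $C$ independent of $R$. Integrate this over a small ball.
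\end{proof}

\section{Two formulas for lengths}

For $v\in T_x\T$ and a multicurve or measured lamination $\gamma$, put
\[
D_\gamma(v)=\ell_\gamma(x)-d\ell_\gamma(v).
\]
This is an affine function of $v$, non-negative on $\B_x$.

\subsection{Stretch vectors}
For $-1\le a\le b\le1$, set
\begin{gather*}
\psi(s)=\tfrac12(1+s)\log(1+s)-\tfrac12(1-s)\log(1-s),\\
\kappa(a,b)=\psi(b)-\psi(a)-(b-a)\log(b-a).
\end{gather*}
The function $\kappa$ is continuous. It is strictly concave in $b$, since $\psi''(b)<1/(1+b)\le1/(b-a)$. Moreover $\kappa(a,a)=0$, and
\[
\kappa(a,1)=\log2-\tfrac12(1+a)\log(1+a)-\tfrac12(1-a)\log(1-a)
\]
is positive for $|a|<1$ and zero for $a=\pm1$. So $\kappa>0$ except when $a=b$ or $(a,b)=(-1,1)$.

Let $\mu\in\CL$, and let $\gamma$ be a closed geodesic which is not a leaf. For each component $k$ of $\gamma\setminus\mu$, choose a lift to the upper half-plane such that $\tilde\gamma$ has endpoints $\pm1$ and the triangle containing the lift of $k$ has vertices $a_k$, $b_k$, $\infty$, with $-1<a_k<b_k<1$.

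\begin{lemma}\label{stretchformula}
We have $D_\gamma(\vv_\mu(x))=\sum_k\kappa(a_k,b_k)$.
\end{lemma}

\begin{proof}
The angles between $\gamma$ and $\mu$ are bounded below, so the $a_k$ and $b_k$ stay in a compact subset of $(-1,1)$. The endpoints of $k$ lie at signed distances
\[
s=\log\frac{\sqrt{1-a_k^2}}{b_k-a_k},\qquad s'=\log\frac{\sqrt{1-b_k^2}}{b_k-a_k}
\]
above the midpoints of the vertical sides. The width $w_k=e^{-s}$ is comparable to $b_k-a_k$ and to the length of $k$, and $s-s'=O(w_k)$. The distance $\delta_k(t)$ between the images of the two endpoints under $f_t$ is given by
\[
\sinh^2\frac{\delta_k(t)}2=\sinh^2\frac{e^t(s-s')}2+\frac14e^{-e^t(s+s')}.
\]
Hence $\delta_k'(t)=O(w_k^{1/2})$ for $t$ near $0$. By Lemma \ref{count}, the series $\Theta(t)=\sum_k\delta_k(t)$ can be differentiated term by term. Also $\Theta(0)=\ell_\gamma(x)$.

We claim that $\Theta(t)\ge\ell_\gamma(x_t)$ for $t$ of either sign. Removing from $\gamma$ the components with $w_k\ge e^{-j}$ leaves $O(j)$ arcs of length $O(e^{-j})$. The endpoints of such an arc are joined by a segment of a leaf and an arc of the horocyclic foliation, both of length $O(e^{-j})$. The map $f_t$ replaces each horocyclic piece of length $w$ by one of length $w^{e^t}$. By Lemma \ref{count}, the image of this path has length $O(e^{-j}+e^{-je^t})$. Therefore $\ell_\gamma(x_t)\le\Theta(t)+O(je^{-j}+je^{-je^t})$, and the claim follows on letting $j\to\infty$.

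Thus $d\ell_\gamma(\vv_\mu(x))=\Theta'(0)$. The first variation formula gives $\delta_k'(0)=a_ks-b_ks'$, while $\delta_k(0)=\operatorname{artanh}b_k-\operatorname{artanh}a_k$. Their difference $\delta_k(0)-\delta_k'(0)$ is $\kappa(a_k,b_k)$.
\end{proof}

\begin{proposition}\label{stretch}
\begin{enumerate}[(a)]
\item Fix $x$ and $\mu$. For each closed disc $Z\subset S\setminus\mu$, there is $c>0$ such that $D_\gamma(\vv_\mu(x))\ge c\operatorname{length}(\gamma\cap Z)$ for every multicurve $\gamma$.
\item The vector $\vv_\mu(x)$ is continuous in $(\mu,x)$, and locally Lipschitz in $x$ uniformly in $\mu$.
\item The ball $\B_x$ is the convex hull of the vectors $\vv_\mu(x)$, $\mu\in\CL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A geodesic crossing an ideal triangle leaves every compact subset of its interior when $b-a\to0$ or $(a,b)\to(-1,1)$. So $\kappa(a_k,b_k)$ is bounded below on the components $k$ which meet $Z$.

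(b) Fix $(\mu_0,x)$. By (T1), there are simple closed geodesics $\gamma_1,\dots,\gamma_m$, none of them a leaf of $\mu_0$, whose lengths are local coordinates at $x$. For $\mu$ near $\mu_0$, they cross $\mu$ at angles bounded below. The quantities $(1+a_k)/(1-a_k)$ and $(b_k-a_k)/(1+a_k)$ are, up to sign, cross-ratios. By Lemma \ref{cross}, the terms $\kappa(a_k,b_k)$ extend holomorphically to a complex neighbourhood of $x$, independent of $k$ and $\mu$, on which they are $O(w_k(x)^{1/2})$. By Lemma \ref{count}, the series for $D_{\gamma_i}(\vv_\mu)$ converges there uniformly in $\mu$. When complete laminations converge, their triangles converge, and so do the corresponding terms. Hence the coordinates $d\ell_{\gamma_i}(\vv_\mu)$ are uniformly bounded holomorphic functions which depend continuously on $\mu$. Compactness of $\CL$ finishes the proof.

(c) The convex hull is compact by (b), and lies in $\B_x$. The maximum of $d\log\ell_\nu$ on $\B_x$ is $1$, and it is attained at $\vv_\mu(x)$ whenever $\mu$ contains the support of $\nu$. By (T1), the two convex sets have the same support function.
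\end{proof}

\subsection{Curves near a chain-recurrent lamination}
Fix $\lambda\in\CR$. Take an oriented leaf $l$ of $\tilde\lambda$ and two points of $\partial\tilde S\setminus\{l_\pm\}$. The signed distance along $l$ between their orthogonal projections is a function $\rho$ on $\T$, which we call a \emph{neck} of $\lambda$. The function $e^\rho$ is the absolute value of a cross-ratio.

\begin{lemma}\label{neck}
Let $\rho_j$ be necks of $\lambda$ with $\rho_j(o)\to\infty$. Then a subsequence of $\rho_j/\rho_j(o)$ converges in $C^1_{\rm loc}(\T)$ to $\ell_\nu$, for some measured lamination $\nu$ supported in $\lambda$.
\end{lemma}

\begin{proof}
Let $I_j$ be the segment of a leaf whose length is $\rho_j(o)$. Along a subsequence, the normalised length measures of the $I_j$ converge on $S$ to the product of arc length with a transverse measure $\nu$ on $\lambda$.

Fix $y\in\T$. Identify the realisations of $\lambda$ in $o$ and $y$ by a homeomorphism, homotopic to the inclusion, which is $C^1$ along the leaves with continuous derivative $h$. Quasi-isometries preserve projections to geodesics up to bounded error, so $\rho_j(y)=\int_{I_j}h+O(1)$. Hence $\rho_j(y)/\rho_j(o)\to\ell_\nu(y)$. By Lemma \ref{cross}, the functions $\rho_j/\rho_j(o)$ are holomorphic and uniformly bounded near each point of $\T$. Montel's theorem gives convergence of the derivatives.
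\end{proof}

In particular, for each compact $\K\subset\T$ there are $c,C>0$ such that all necks with $\rho(o)$ large satisfy
\begin{equation}\label{neckbound}
\min_\K\rho\ge c\rho(o),\qquad\|\rho\|_{C^1(\K)}\le C\rho(o).
\end{equation}

For a multicurve $\gamma$ close to $\lambda$, put $E_\gamma=\ell_\gamma-\ell_{\alpha_\gamma}$.

\begin{proposition}\label{formula}
Let $\K\subset\T$ be compact. If $\eps$ is small enough and $\gamma\subset N_\eps$ is a multicurve, there is a countable family of necks $\rho_k$ such that
\begin{equation}\label{E}
E_\gamma=2\sum_k\log(1+e^{-\rho_k})\quad\text{on }\K.
\end{equation}
Moreover $e^{-\rho_k(o)}\le C\eps$, and $\sum_ke^{-\theta\rho_k(o)}\le C_\theta\,\eps^\theta\ell_\gamma(o)$ for every $\theta>0$. The constants do not depend on $\gamma$ or $\eps$.
\end{proposition}

\begin{proof}
We may assume that $o\in\K$, that $\gamma$ is a simple closed geodesic, and that it is not a leaf, since otherwise $E_\gamma=0$. Work in any metric of $\K$. For small $\eps$, the curve $\gamma$ is uniformly close to $\lambda$ in this metric, so Lemma \ref{steps} applies. The leaves crossed by $\tilde\gamma$, their orientations, and the steps do not depend on the metric.

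On the union of the ties meeting $\tilde\gamma$, let $u$ be a function which is constant on ties and is an arc length parameter on each oriented leaf. The deck transformation $\gamma$ increases $u$ by $\ell_{\alpha_\gamma}$.

Fix a horocycle $H$ centred at $\tilde\gamma_-$. On each leaf $l$ near $\tilde\gamma$, let $s_l$ be the arc length parameter which vanishes on the horocycle centred at $l_+$ and tangent to $H$. Then $s_{\gamma l}\circ\gamma=s_l+\ell_\gamma$. The difference $c=u-s_l$ is constant along each segment of a leaf on which it is defined. Restricted to $\tilde\gamma\cap\tilde\lambda$, it is locally Lipschitz, and it changes by $-E_\gamma$ over one period. Since $\tilde\gamma\cap\tilde\lambda$ has measure zero, this change is the sum of the changes across the components of $\gamma\setminus\lambda$.

A forward step does not change $c$, because both $u$ and the parameters $s_l$ are preserved along horocycles centred at the common forward endpoint. Consider a backward step from the side $l$ through which $\tilde\gamma$ enters to a side $l'$. Normalise so that
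\[
l_-=l'_-=\infty,\qquad\tilde\gamma_-=0,\qquad l_+=p,\qquad l'_+=q.
\]
As $\tilde\gamma$ crosses $l$ towards $l'$, we may take $0<p<q$. If $H$ has Euclidean diameter $\delta$, then at height $h$ we have $s_l=\log(p^2/\delta h)$ and $s_{l'}=\log(q^2/\delta h)$, whereas $u$ takes equal values on $l$ and $l'$. So $c$ changes by
\[
-2\log(q/p)=-2\log(1+e^{-\rho}),\qquad\rho=\log\frac p{q-p}.
\]
Here $\rho$ is the neck determined by $l$, $\tilde\gamma_-$ and $l'_+$. Summing over the backward steps in one period gives \eqref{E}.

The geodesic $\tilde\gamma$ crosses $l$ going downwards, hence at a height less than $p$. So $e^{-\rho}$ is at most the width of the spike at the crossing point. In the metric $o$ this width is $O(\eps)$, by Lemma \ref{steps}. Distinct backward steps occur in distinct spikes. Lemma \ref{count}, applied along unit segments of $\tilde\gamma$, now gives the last estimate.
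\end{proof}

By \eqref{neckbound}, the series \eqref{E} converges in $C^1(\K)$, and for some $\theta>0$,
\begin{equation}\label{Ebound}
\|E_\gamma\|_{C^1(\K)}\le C\eps^\theta\ell_\gamma(o).
\end{equation}
In particular every $\ell_\alpha$ is $C^1$. Define the affine subspace
\[
A_\lambda(x)=\{v\in T_x\T\mid d\ell_\alpha(v)=\ell_\alpha(x)\text{ for all }\alpha\in\HH(\lambda)\}.
\]
It contains $\vv_\mu(x)$ whenever $\mu\supset\lambda$. We also say that a pair $(x,y)$ \emph{dilates $\lambda$ by $K$} if $\ell_\alpha(y)=K\ell_\alpha(x)$ for all $\alpha\in\HH(\lambda)$.

\begin{corollary}\label{local}
\begin{enumerate}[(a)]
\item There are multicurves $\gamma_j\to\lambda$ with $E_{\gamma_j}\to0$ in $C^1_{\rm loc}(\T)$. We call $(\gamma_j)$ a \emph{test sequence} for $\lambda$.
\item Let $v\in A_\lambda(x)$. There is $\eps>0$ such that $d\ell_\nu(v')\le\ell_\nu(x)$ for all $v'\in A_\lambda(x)$ near $v$ and all measured laminations $\nu$ supported in $N_\eps$.
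\item Suppose that $(x,y)$ dilates $\lambda$ by $K>1$. There is $\eps>0$ such that, if $(x',y')$ is near $(x,y)$ and dilates $\lambda$ by $K'$, then $\ell_\nu(y')\le K'\ell_\nu(x')$ for all $\nu$ supported in $N_\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The recurrent tracks $\tau_\eps$ have finitely many combinatorial types. So they carry multicurves with positive, uniformly bounded integer weights. These have length $O(\log(1/\eps))$ and lie at Hausdorff distance $O(\eps)$ from $\lambda$. Apply \eqref{Ebound}.

(b) Every neck with $\rho(o)$ large satisfies $d\rho(v')\ge0$ for all $v'$ near $v$. Otherwise Lemma \ref{neck} would give a measure $\nu$ on $\lambda$ with $d\ell_\nu(v)\le0$, although $d\ell_\nu(v)=\ell_\nu(x)$. Thus for $\eps$ small and $\gamma\subset N_\eps$, formula \eqref{E} gives $dE_\gamma(v')\le0\le E_\gamma(x)$. If also $v'\in A_\lambda(x)$, then $d\ell_\gamma(v')\le\ell_{\alpha_\gamma}(x)\le\ell_\gamma(x)$. The statement for measured laminations follows by approximation.

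(c) In the same way, every neck with $\rho(o)$ large satisfies $\rho(y')\ge\rho(x')$ for all $(x',y')$ near $(x,y)$. Hence $0\le E_\gamma(y')\le E_\gamma(x')$. Since $K'>1$, we obtain $\ell_\gamma(y')\le K'\ell_\gamma(x')$.
\end{proof}

\section{Faces and their dimensions}

For $\lambda\in\CR$, let $F_\lambda(x)$ be the convex hull of the vectors $\vv_\mu(x)$ with $\mu\in\CL$ and $\mu\supset\lambda$. It is a compact subset of $\Sph_x$.

\begin{lemma}\label{detect}
Let $v=\sum c_i\vv_{\mu_i}(x)$, with $c_i>0$ and $\sum c_i=1$, and let $(\gamma_j)$ be a test sequence for $\lambda$. The following are equivalent:
\[
\text{(i) every }\mu_i\text{ contains }\lambda;\qquad\text{(ii) }v\in A_\lambda(x);\qquad\text{(iii) }\liminf_jD_{\gamma_j}(v)=0.
\]
Also, if $D_\nu(v)=0$ for a measured lamination $\nu$, then every $\mu_i$ contains the support of $\nu$.
\end{lemma}

\begin{proof}
We know that (i) implies (ii). Under (ii), $D_{\gamma_j}(v)=E_{\gamma_j}(x)-dE_{\gamma_j}(v)$ tends to $0$. If $\lambda\not\subset\mu_i$, choose a closed disc in $S\setminus\mu_i$ centred on $\lambda$. Proposition \ref{stretch}(a) bounds $D_{\gamma_j}(\vv_{\mu_i}(x))$ below for large $j$, so (iii) fails. For the last statement, apply the same proposition to multiples of multicurves converging to $\nu$.
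\end{proof}

By this lemma and Proposition \ref{stretch}(c), we have $F_\lambda(x)=\B_x\cap A_\lambda(x)$. Moreover, any expression of a point of $F_\lambda(x)$ as a convex combination of stretch vectors uses only laminations containing $\lambda$. So $F_\lambda(x)$ is a face.

Let $v\in\Sph_x$, and write it as in Lemma \ref{detect}. Since $D_\nu(v)=0$ for some $\nu$, the $\mu_i$ have a largest common chain-recurrent sublamination. We call it the \emph{label} $\Lambda(v)$ of $v$. It is characterised by
\begin{equation}\label{label}
v\in F_\lambda(x)\iff\lambda\subset\Lambda(v).
\end{equation}
We extend the definition to all $v\ne0$ by homogeneity.

\begin{lemma}\label{completions}
\begin{enumerate}[(a)]
\item If $\lambda\subsetneq\lambda'$ are chain-recurrent, some complete lamination contains $\lambda$ but not $\lambda'$.
\item If $\lambda_j\to\lambda$ in $\CR$, every complete $\mu\supset\lambda$ is a limit of complete laminations $\mu_j\supset\lambda_j$.
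\end{enumerate}
\end{lemma}

\begin{proof}
(a) Complete $\lambda$ by an ideal triangulation of its complement, spiralling around any closed boundary leaves. Suppose that the result contains $\lambda'$, and let $l$ be a leaf of $\lambda'\setminus\lambda$. It does not run into a cusp. If it spirals around a closed boundary leaf, reverse the direction of spiralling there. Otherwise both its ends run into spikes, so it is not the inner edge of a self-folded triangle, and we can flip it. The new completion does not contain $l$.

(b) Let $\lambda'$ be $\lambda$ with its isolated closed leaves removed. For large $j$, the lamination $\lambda_j$ consists of these closed leaves and a part converging to $\lambda'$. Finitely many ends of leaves of $\mu\setminus\lambda$ run into spikes of $\lambda$. Once these ends are cut off, the rest of $\mu\setminus\lambda$ stays at a positive distance from $\lambda'$.

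Orient the sides of each complementary region as its boundary, so that each spike is the terminal end of a side $e$. Replace each end running into this spike by an arc which turns towards $e$, crosses it orthogonally and continues slightly beyond. This can be done so that the modified leaves remain simple and disjoint. For large $j$, the lamination $\lambda_j$ crosses every new arc and misses the unmodified parts. Stop each new arc at its first intersection with $\lambda_j$. The leaf met there converges to $e$.

In $\tilde S$ we now have an invariant family of disjoint curves. Each lies in the closure of a complementary region $P$ of $\tilde\lambda_j$, and each of its ends is at infinity or on a side of $P$. Move every end lying on a side to the terminal ideal point of that side. This operation weakly preserves the cyclic order on the boundary of $P$. So the geodesics joining the new endpoints cross neither each other nor $\tilde\lambda_j$. As $j\to\infty$, they converge to the leaves of $\tilde\mu$ from which they came. Let $\mu_j$ be a complete lamination containing $\lambda_j$ and their projections. Every limit of $(\mu_j)$ contains $\mu$, and therefore equals $\mu$.
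\end{proof}

\begin{theorem}\label{faces}
The map $\lambda\mapsto F_\lambda(x)$ is an order-reversing bijection from $\CR$ to the set of faces of $\Sph_x$. The relative interior of $F_\lambda(x)$ consists of the unit vectors with label $\lambda$, its affine hull is $A_\lambda(x)$, and
\[
\dim F_\lambda(x)=6g-6+2n-\tfrac12\,\mathrm{sp}(\lambda)-\mathrm{or}(\lambda).
\]
For the Hausdorff metric, $F_\lambda(x)$ is continuous in $(\lambda,x)$, and locally Lipschitz in $x$ uniformly in $\lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{completions}(b) and compactness, the set $\{\mu\in\CL\mid\mu\supset\lambda\}$ depends continuously on $\lambda$. The last assertion therefore follows from Proposition \ref{stretch}(b). With \eqref{label}, it shows that if $v_j\to v\ne0$, every limit of $\Lambda(v_j)$ is contained in $\Lambda(v)$.

Let $v\in\Sph_x$ and $\lambda=\Lambda(v)$. We claim that every $v'\in A_\lambda(x)$ near $v$ lies in $F_\lambda(x)$. Take $\eps$ from Corollary \ref{local}(b). For $v'$ near $v$ we have $\Lambda(v')\subset N_\eps$. The norm of $v'$ is attained by a measured lamination supported in $\Lambda(v')$, so the corollary gives $\|v'\|\le1$. This proves the claim. Thus $v$ is in the relative interior of $F_{\Lambda(v)}(x)$, and the affine hull of this face is $A_{\Lambda(v)}(x)$.

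Distinct faces of a convex body have disjoint relative interiors. Hence any face equals $F_{\Lambda(v)}(x)$, for each $v$ in its relative interior. Apply this to $F_\lambda(x)$, with $\lambda$ arbitrary. By Lemma \ref{detect}, every completion of $\lambda$ then contains $\Lambda(v)$, and Lemma \ref{completions}(a) gives $\Lambda(v)=\lambda$. This proves all the assertions except the dimension formula.

The codimension of $A_\lambda(x)$ is the rank of the linear map $\alpha\mapsto d\ell_\alpha$ from $\HH(\lambda)$ to $T_x^*\T$. An extreme point of $F_\lambda(x)$ is a face $F_{\lambda'}(x)$, with $\lambda'\supset\lambda$. Then $A_{\lambda'}(x)$ is a point, so the corresponding map on $\HH(\lambda')$ has rank $m$. As $C(\lambda')\le m$, it is injective. Its restriction to $\HH(\lambda)$ is injective too, and $\dim A_\lambda(x)=m-C(\lambda)$.
\end{proof}

In particular the \emph{facets}, that is, the faces of dimension $m-1$, are those of the simple closed geodesics. Indeed, if $C(\lambda)=1$, all multicurves near $\lambda$ are multiples of a single curve.

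\section{The order complex and combinatorial invariance}

Let $\Delta$ be the set of probability measures on $\CR$ whose support is totally ordered by inclusion, with the weak topology. We write its elements as
\[
\xi=t_0\lambda_0+\dots+t_k\lambda_k,\qquad\lambda_0\subsetneq\dots\subsetneq\lambda_k,\quad t_i>0,\quad\textstyle\sum t_i=1,
\]
and put $\Lambda(\xi)=\lambda_0$. The group $\Gamma^*$ acts on $\Delta$ by push-forward.

Let $M$ bound the possible values of $k$. The space $\widehat\Delta$ of weighted chains $(\lambda_0\subset\dots\subset\lambda_M;\,t_0,\dots,t_M)$, with repetitions and zero weights allowed, is compact and maps continuously onto $\Delta$. So $\Delta$ is compact and metrisable, and the continuity of a map defined on $\Delta$ can be checked on $\widehat\Delta$.

The \emph{Steiner point} of a compact convex set $F\subset\mathbb R^m$ with support function $h_F$ is $m\int h_F(u)\,u\,du$, where $du$ is the invariant probability measure on the unit sphere. It is Lipschitz in $F$ for the Hausdorff metric, commutes with Euclidean isometries, and lies in the relative interior of $F$ \cite[\S\S1.7, 5.4]{Sch}. Let $V_\lambda(x)$ be the Steiner point of $F_\lambda(x)$ for the Weil--Petersson inner product, and set
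\[
V_\xi(x)=\sum_it_iV_{\lambda_i}(x).
\]

\begin{theorem}\label{model}
The map $(x,\xi)\mapsto V_\xi(x)$ is a $\Gamma^*$-equivariant homeomorphism from $\T\times\Delta$ to the unit tangent bundle $T^1\T$. It takes $\{x\}\times\{\xi\mid\Lambda(\xi)\supset\lambda\}$ onto $F_\lambda(x)$. The vector fields $V_\xi$ are locally Lipschitz, uniformly in $\xi$. In particular, $\Delta$ is a sphere of dimension $6g-7+2n$.
\end{theorem}

\begin{proof}
Working in a smooth orthonormal frame, we see from Theorem \ref{faces} that $V_\lambda(x)$ is continuous in $(\lambda,x)$ and uniformly locally Lipschitz in $x$. The same then holds for $V_\xi(x)$. The map is equivariant because $\Gamma^*$ preserves both Thurston's norm and the Weil--Petersson metric.

All the points $V_{\lambda_i}(x)$ belong to $F_{\lambda_0}(x)$. The point $V_{\lambda_0}(x)$ is in its relative interior, and $t_0>0$. Hence
\begin{equation}\label{samelabel}
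\Lambda(V_\xi(x))=\Lambda(\xi).
\end{equation}

Let $v\in\Sph_x$ and $\lambda_0=\Lambda(v)$. Either $v=V_{\lambda_0}(x)$, or $v$ can be written in exactly one way as
\[
v=t_0V_{\lambda_0}(x)+(1-t_0)v',\qquad0<t_0<1,
\]
with $v'$ in the relative boundary of $F_{\lambda_0}(x)$. This boundary consists of the unit vectors whose label properly contains $\lambda_0$. By \eqref{samelabel} and induction on the dimension of the face, $v=V_\xi(x)$ for exactly one $\xi$.

The map is therefore a continuous bijection. It is proper, since $\Delta$ is compact, so it is a homeomorphism. The statement about faces follows from \eqref{label} and \eqref{samelabel}.
\end{proof}

Define $f_{x,y}\colon\Sph_x\to\Sph_y$ by $f_{x,y}(V_\xi(x))=V_\xi(y)$.

\begin{corollary}\label{cocycle}
The homeomorphisms $f_{x,y}$ take $F_\lambda(x)$ to $F_\lambda(y)$, depend continuously on $(x,y)$, and satisfy
\[
f_{y,z}\circ f_{x,y}=f_{x,z},\qquad f_{hx,hy}\circ dh=dh\circ f_{x,y}\quad(h\in\Gamma^*).
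\]
They are affine on each simplex spanned by the Steiner points of a chain of faces. \qed
\end{corollary}

Let $\phi_\xi^t$ be the flow of $V_\xi$. It exists for all time, since $V_\xi$ has unit norm and forward and backward balls are compact. It is continuous in $(\xi,t,x)$. Since $V_\xi(x)\in A_{\Lambda(\xi)}(x)$, the pair $(x,\phi_\xi^tx)$ dilates $\Lambda(\xi)$ by $e^t$. Applying this to a transverse measure shows that the orbits are geodesics.

\begin{corollary}\label{flow}
The maps $V_\xi(x)\mapsto V_\xi(\phi^t_\xi x)$ form a continuous $\Gamma^*$-equivariant flow on $T^1\T$ which preserves labels. Its orbits are the velocity curves of $C^1$ geodesic lines, and any ordered pair of distinct points is joined by such a line.
\end{corollary}

\begin{proof}
Only the last assertion needs proof. The map $rV_\xi(x)\mapsto\phi_\xi^r(x)$, for $r\ge0$, is a continuous map $T_x\T\to\T$ taking norm to distance from $x$. So it is proper, and only $0$ is sent to $x$. Its derivative at $0$ is the identity. Hence it has degree one and is onto.
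\end{proof}

The subdivision in Corollary \ref{cocycle} cannot be avoided. The following proposition covers all closed surfaces, and excludes only $(g,n)=(1,1)$, $(0,4)$, $(1,2)$, $(0,5)$. The idea of reading lengths from exponentially small features of the sphere comes from \cite{DLRT,HOP}.

\begin{proposition}\label{notaffine}
Suppose that $3g-3+n\ge3$ and $x\ne y$. No label-preserving homeomorphism $f\colon\Sph_x\to\Sph_y$ is affine on every facet.
\end{proposition}

\begin{proof}
Suppose that $f$ is. For disjoint simple closed geodesics $a$ and $b$, the facets $F_a(x)$ and $F_b(x)$ meet in a face of dimension $m-2$. So there is a unique affine map $L_{ab}\colon T_x\T\to T_y\T$ agreeing with $f$ on both. If $c$ is disjoint from $a$ and $b$, then $F_{a\cup c}(x)$ and $F_{b\cup c}(x)$ affinely span $F_c(x)$, whence $L_{ab}=L_{ac}$. The curve complex and the links of its vertices are connected, so all the $L_{ab}$ are one map $L$. The union of the facets is dense in $\Sph_x$, by the continuity in Theorem \ref{faces}. Thus $L(\B_x)=\B_y$.

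For a simple closed geodesic $\gamma$, the affine functions $D_\gamma$ and $D_\gamma\circ L$ on $T_x\T$ vanish on the same hyperplane, so they are proportional. Their values at $0$ are $\ell_\gamma(x)$ and at least $(1-\|L(0)\|)\ell_\gamma(y)$, and $\|L(0)\|<1$. Hence there is $c_0>0$ with
\begin{equation}\label{compare}
D_\gamma(f(v))\ge c_0D_\gamma(v)\qquad\text{for all multicurves $\gamma$ and all }v\in\Sph_x.
\end{equation}

Choose a simple closed geodesic $\beta$ and $K>1$ with $\ell_\beta(y)>K\ell_\beta(x)$. Let $\lambda$ be the limit of the images of a curve crossing $\beta$ under powers of the Dehn twist about $\beta$. Every transverse measure on $\lambda$ is a multiple of $\beta$. By Lemma \ref{neck}, necks with $\rho(o)$ large satisfy $\rho(y)\ge K\rho(x)$.

Take $v\in F_\lambda(x)$ and a test sequence $(\gamma_j)$ for $\lambda$. For large $j$, the multicurve $\gamma_j$ crosses $\lambda$, so $D_{\gamma_j}(v)>0$ by Lemma \ref{detect}. Its necks satisfy $d\rho_k(v)\ge0$, as in Corollary \ref{local}(b). So \eqref{E} and \eqref{neckbound} give
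\[
D_{\gamma_j}(v)\ge\sum_ke^{-\rho_k(x)},\qquad D_{\gamma_j}(f(v))\le C\sum_k\rho_k(x)e^{-K\rho_k(x)}.
\]
As $j\to\infty$ we have $\inf_k\rho_k(x)\to\infty$, which contradicts \eqref{compare}.
\end{proof}

\section{Spheres of positive radius}

We first relate the labels of tangent vectors to maximally stretched laminations. The detection of these laminations by closed curves is in the spirit of \cite[\S8]{Th} and \cite{GK}.

\begin{lemma}\label{geodesic}
Let $c\colon[0,r]\to\T$ be a geodesic from $x$ to $y\ne x$, and let $\lambda\in\CR$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\dot c(s)\in F_\lambda(c(s))$ for almost every $s$;
\item $(x,y)$ dilates $\lambda$ by $e^r$;
\item $\lambda\subset\Lambda(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration shows that (i) implies (ii). Assume (ii), and take a test sequence for $\lambda$. Then
\[
\int_0^re^{-s}D_{\gamma_j}(\dot c(s))\,ds=\ell_{\gamma_j}(x)-e^{-r}\ell_{\gamma_j}(y)=E_{\gamma_j}(x)-e^{-r}E_{\gamma_j}(y)\longrightarrow0.
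\]
The integrand is non-negative, so Fatou's lemma and Lemma \ref{detect} give (i).

Since (ii) and (iii) do not involve $c$, we may compare them using the concatenation of stretch paths in (T3), along laminations $\mu_i\supset\Lambda(x,y)$. For this geodesic, (i) says that every $\mu_i$ contains $\lambda$. This holds under (iii). Conversely, if it holds, the composition of the stretch maps is $e^r$-Lipschitz and multiplies arc length on $\lambda$ by $e^r$, which gives (iii).
\end{proof}

\begin{lemma}\label{open}
Let $x\ne y$ and $\lambda=\Lambda(x,y)$. If $(x',y')$ is close enough to $(x,y)$ and dilates $\lambda$ by $K'$, then $d(x',y')=\log K'$ and $\Lambda(x',y')=\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{geodesic}, Corollary \ref{local}(c) applies to $(x,y)$; take $\eps$ small as there. By (T3), we have $\Lambda(x',y')\subset N_\eps$ for nearby pairs. The distance $d(x',y')$ is attained by a measured lamination supported in $\Lambda(x',y')$, so it is at most $\log K'$. A transverse measure on $\lambda$ gives the opposite inequality. Lemma \ref{geodesic} now gives $\lambda\subset\Lambda(x',y')$. The leaves of $\Lambda(x',y')$ lie in $N_\eps$ and do not cross $\lambda$, so they belong to $\lambda$ by Lemma \ref{steps}.
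\end{proof}

By Theorem \ref{model}, a non-zero $v\in T_x\T$ has a unique expression
\[
v=t_0V_{\lambda_0}(x)+\dots+t_kV_{\lambda_k}(x),\qquad\lambda_0\subsetneq\dots\subsetneq\lambda_k,\quad t_i>0.
\]
Here $\sum t_i=\|v\|$ and $\lambda_0=\Lambda(v)$. Put $\Exp^\pm_x(0)=x$ and
\[
\Exp^\pm_x(v)=\phi_{\lambda_0}^{\pm t_0}\circ\phi_{\lambda_1}^{\pm t_1}\circ\dots\circ\phi_{\lambda_k}^{\pm t_k}(x).
\]

\begin{theorem}\label{exp}
The maps $(x,v)\mapsto(x,\Exp^\pm_xv)$ are $\Gamma^*$-equivariant homeomorphisms from $T\T$ to $\T\times\T$. In local coordinates, $\Exp^\pm_xv=x\pm v+O(\|v\|^2)$. For $v\ne0$,
\begin{gather*}
d(x,\Exp_x^+v)=d(\Exp_x^-v,x)=\|v\|,\\
\Lambda(x,\Exp_x^+v)=\Lambda(\Exp_x^-v,x)=\Lambda(v).
\end{gather*}
\end{theorem}

\begin{proof}
We treat $\Exp^+$. The proof for $\Exp^-$ is the same with the order of each pair reversed, since Lemma \ref{open} allows either point to move.

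The defining formula is unaffected by repetitions and zero weights, so it gives a continuous map on $\T\times[0,\infty)\times\widehat\Delta$. Hence $\Exp^+$ is continuous. It is equivariant by construction, and the expansion at $0$ follows from the uniform Lipschitz bound on the fields $V_\lambda$.

Suppose that $t>0$ and
\begin{equation}\label{peel}
y=\phi_\lambda^t(z),\qquad\text{where }z=x\text{ or }\Lambda(x,z)\supsetneq\lambda.
\end{equation}
Follow a geodesic from $x$ to $z$, and then the orbit of $V_\lambda$ to $y$. This path has unit speed and dilates $\lambda$ by the exponential of its length, so it is a geodesic. Its velocity lies in $F_\lambda$ almost everywhere, and has label exactly $\lambda$ on the last segment. Lemma \ref{geodesic} gives
\begin{equation}\label{peeled}
d(x,y)=d(x,z)+t,\qquad\Lambda(x,y)=\lambda.
\end{equation}
The assertions about distances and labels follow by induction on $k$.

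We next show that each $y\ne x$ has exactly one expression \eqref{peel}. Put $r=d(x,y)$, $\lambda=\Lambda(x,y)$ and $y_s=\phi_\lambda^{-s}(y)$. The pair $(x,y_s)$ dilates $\lambda$ by $e^{r-s}$. Let $t\le r$ be the largest number such that
\[
d(x,y_s)=r-s\quad\text{and}\quad\Lambda(x,y_s)=\lambda\qquad\text{for }0\le s<t.
\]
Lemma \ref{open} gives $t>0$, and $d(x,y_t)=r-t$ by continuity. If $t=r$, then $y_t=x$. Otherwise $\Lambda(x,y_t)\supset\lambda$ by Lemma \ref{geodesic}, and the inclusion is strict by Lemma \ref{open} and the maximality of $t$. So \eqref{peel} holds with $z=y_t$.

Conversely, in any expression \eqref{peel}, the lamination must be $\Lambda(x,y)$, by \eqref{peeled}. Applying \eqref{peeled} to the intermediate points of the orbit shows that the time must be the number $t$ just defined. This proves uniqueness.

Now repeat the decomposition with $z$ in place of $y$. The laminations increase strictly, so we reach $x$ after at most $M+1$ steps. Thus $y=\Exp_x^+v$ for exactly one $v$. The map $(x,v)\mapsto(x,\Exp_x^+v)$ is a continuous bijection, and it is proper because it takes norm to distance. It is therefore a homeomorphism.
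\end{proof}

\begin{corollary}
For every $x\in\T$ and $r>0$, the map $\xi\mapsto\Exp_x^+(rV_\xi(x))$ is a label-preserving homeomorphism from $\Delta$ to the sphere $\{y\mid d(x,y)=r\}$. For each $\lambda\in\CR$, the set
\[
\{y\mid d(x,y)=r,\ \Lambda(x,y)\supset\lambda\}
\]
is a closed topological ball of dimension $m-C(\lambda)$, whose interior is given by $\Lambda(x,y)=\lambda$. The same holds for the spheres $\{y\mid d(y,x)=r\}$. \qed
\end{corollary}

\section{Automorphisms and orbifolds}

Let $\Aut(\Sph_x)$ be the group of homeomorphisms of $\Sph_x$ which permute its faces. Let $\Aut_0(\Sph_x)$ be the normal subgroup of those which preserve every face, or equivalently every label. We give both the uniform topology. Let $Z\subset\Gamma^*$ be the kernel of the action on simple closed geodesics. For closed surfaces, \cite[Theorem 6.2]{OP} determines the permutations of the faces that occur, that is, the quotient $\Aut(\Sph_x)/\Aut_0(\Sph_x)$. We can now describe the group itself.

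\begin{theorem}\label{aut}
The group $\Aut_0(\Sph_x)$ is contractible. Consequently the space of label-preserving homeomorphisms $\Sph_x\to\Sph_y$ is contractible for any $x,y$. If $3g-3+n\ge2$ and $(g,n)\ne(1,2)$, then
\[
\Aut(\Sph_x)\cong\Aut_0(\Sph_x)\rtimes(\Gamma^*/Z).
\]
\end{theorem}

\begin{proof}
Identify $\Sph_x$ with $\Delta$. We use a version of Alexander's trick which treats all the faces at once. For $\xi\in\Delta$ and $0\le t<1$, write $\xi=\xi_t'+(1-t)\xi''_t$, where $\xi'_t$ is the portion of mass $t$ carried by the smallest laminations of the chain, and $\xi''_t\in\Delta$. For $h\in\Aut_0(\Sph_x)$, put
\[
h_t(\xi)=\xi'_t+(1-t)\,h(\xi''_t),\qquad h_1(\xi)=\xi.
\]
Every lamination in the support of $h(\xi_t'')$ contains $\Lambda(\xi''_t)$, which in turn contains every lamination in the support of $\xi_t'$. So $h_t(\xi)$ belongs to $\Delta$, has the same label as $\xi$, and has the decomposition displayed. It follows that $(h^{-1})_t$ is the inverse of $h_t$. Lifting to $\widehat\Delta$ shows that $h_t(\xi)$ is continuous in $(h,t,\xi)$. This includes $t=1$, where the second term tends to zero. Since $h_0=h$, we have contracted $\Aut_0(\Sph_x)$ to the identity.

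For the last assertion we begin as in \cite{OP}. An element $f\in\Aut(\Sph_x)$ preserves dimension, so it permutes the facets. By \eqref{label}, two facets meet exactly when their curves are disjoint. Thus $f$ induces an automorphism of the curve complex. Under our hypotheses, the group of such automorphisms is $\Gamma^*/Z$, by the theorem of Ivanov, Korkmaz and Luo \cite{Iv,Ko,Lu}.

If $f$ acts trivially on curves, it preserves the face of each multicurve, which is an intersection of facets. By continuity it then preserves every $F_\lambda(x)$. So the kernel of $\Aut(\Sph_x)\to\Gamma^*/Z$ is $\Aut_0(\Sph_x)$. Finally, $Z$ acts trivially on $\CR$, hence on $\Delta$, and the action of $\Gamma^*/Z$ on $\Delta$ is a section.
\end{proof}

Let $G\subset\Gamma^*$ be a finite subgroup whose fixed set $\T^G$ has positive dimension. This fixed set is the Teichm\"uller space of the quotient orbifold, and we give it the restriction of Thurston's metric. Every hyperbolic $2$-orbifold of finite area with non-trivial Teichm\"uller space arises in this way. In particular this covers non-orientable surfaces. For the reflection of a double, it gives the arc metric of a surface with geodesic boundary \cite{LPST}.

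\begin{corollary}\label{orb}
For $x\in\T^G$, the faces of the unit sphere of $T_x\T^G$ are the fixed sets $F_\lambda(x)^G$, where $\lambda$ ranges over the $G$-invariant chain-recurrent laminations. They are distinct, and
\[
\dim F_\lambda(x)^G=\dim\T^G-\dim\HH(\lambda)^G.
\]
Theorems \ref{model} and \ref{exp} hold for $\T^G$, with $\Delta$ replaced by the order complex of the $G$-invariant chain-recurrent laminations, a sphere of dimension $\dim\T^G-1$, and with $\Gamma^*$ replaced by the normaliser of $G$.
\end{corollary}

\begin{proof}
The label of an invariant unit vector is invariant. Conversely, if $\lambda$ is invariant, then $V_\lambda(x)$ is an invariant point in the relative interior of $F_\lambda(x)$. So the relative interiors of the sets $F_\lambda(x)^G$ partition the unit sphere of $T_x\T^G$, and these sets are exactly its faces. The affine hull of $F_\lambda(x)^G$ is $A_\lambda(x)^G$. Its dimension is as stated, because the injection $\alpha\mapsto d\ell_\alpha$ is $G$-equivariant.

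An element of $G$ which preserves a finite chain fixes each of its members. Hence $\Delta^G$ is the order complex of the invariant laminations. The homeomorphisms of Theorems \ref{model} and \ref{exp} are equivariant, so they restrict to homeomorphisms between the fixed sets.
\end{proof}

\end{document}
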